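\documentclass[11pt]{amsart}
\usepackage{amssymb,palatino}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\s}{\mathfrak{s}}
\DeclareMathOperator{\SFH}{SFH}
\DeclareMathOperator{\ECH}{ECH}

\begin{document}

\title[The singular Weinstein conjecture in higher genus]{On the singular Weinstein conjecture for critical surfaces of higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
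The singular Weinstein conjecture predicts that the Reeb field of a closed $b$-contact manifold has a singular periodic orbit, that is, an orbit outside the critical set $Z$ that joins two zeros on $Z$. It is known to fail when $Z$ is a sphere. We prove that in dimension $3$ it holds generically as soon as $Z$ has a component of genus at least two, for tight $b$-contact forms and, more generally, under an incompressibility condition. An open and dense set of these forms has at least $\sum(2g_j-2)$ singular periodic orbits, where the $g_j$ are the positive genera of the components of $Z$. For forms that are symmetric near $Z$, a Morse condition on $Z$ replaces genericity. When $Z$ consists of spheres and tori, we prove instead that every such form has a periodic orbit away from $Z$, unless the manifold is a graph manifold. The proofs turn connections between zeros into closed orbits of an auxiliary open contact manifold, which are found with sutured embedded contact homology.
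\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

In celestial mechanics, a body may arrive from infinity and escape again. After a compactification such as McGehee's \cite{McG}, its orbit is asymptotic in both time directions to an invariant manifold at infinity, along which the underlying geometric structure is singular. Miranda and Oms \cite{MO1,MO2} introduced \emph{$b$-contact forms} as a model for this situation. These are contact forms on $M\setminus Z$ with a logarithmic pole along a hypersurface $Z$, the \emph{critical set}. Their Reeb fields extend smoothly to $M$, are tangent to $Z$, and may vanish there. In dimension $3$ they also describe nonvanishing Beltrami flows of an ideal fluid on manifolds with cylindrical ends \cite{CMP}.

Taubes \cite{Ta} proved that every Reeb field on a closed $3$-manifold has a periodic orbit. A $b$-Reeb field need not have one outside $Z$ \cite{MO2}. The proposed substitute is a \emph{singular periodic orbit}: an orbit in $M\setminus Z$ that converges to a point of $Z$ as $t\to+\infty$ and as $t\to-\infty$.

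\begin{conjecture}[Singular Weinstein conjecture, \cite{MO2,MOP}]\label{conj}
The Reeb field of a closed $b$-contact manifold has a singular periodic orbit.
\end{conjecture}

The \emph{weak form} of the conjecture also accepts a periodic orbit in $M\setminus Z$.

Miranda, Oms and Peralta-Salas \cite{MOP} took the first step. They showed that generic $b$-Beltrami fields have zeros on $Z$ whose stable or unstable manifolds are transverse to $Z$. This gives \emph{escape orbits}, which converge to a zero in one time direction. The result was extended to generic $b$-contact forms in \cite{FMOP1}. What was missing, as \cite{MOP} points out, is a reason for a stable manifold to meet an unstable one. To our knowledge, singular periodic orbits have been found only in globally symmetric examples and by special constructions. Moreover, Fontana-McNally, Miranda, Oms and Peralta-Salas \cite{FMOP2} disproved both forms of the conjecture with an example on $(\mathbb S^3,\mathbb S^2)$. For tori, too, Conjecture~\ref{conj} fails, and it does so robustly:

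\begin{example}\label{ex:torus}
On $\mathbb T^3$, with $Z=\{\sin z=0\}$, let
\[
\alpha=(4+\cos z)\Big(\cos y\,\frac{dz}{\sin z}+\big(\sin y+\tfrac12\big)\,dx\Big).
\]
The zeros of the Reeb field are the points of $Z$ with $\sin y=0$. The first integral $(4+\cos z)(\sin y+\frac12)$ equals $\frac52$ at the zeros with $z=0$ and $\frac32$ at those with $z=\pi$. On these two level sets $\cos y\ne0$, and hence $\dot z\neq0$ away from $Z$. So every escape orbit crosses from one critical torus to the other, where it is asymptotic to a periodic orbit. These periodic orbits attract or repel in the normal direction, and the estimate in the proof of Lemma~\ref{L:section} shows that, after a small perturbation, the escape orbits still end far from the zeros. Thus no $b$-contact form close to $\alpha$ has a singular periodic orbit.
\end{example}

The purpose of this article is to show that, for tight forms, such robust failures occur only in low genus. From now on $M$ is a closed $3$-manifold, $Z\neq\emptyset$ is the regular zero set of a function $z$, and everything is of class $C^\infty$. Near $Z$ write $\alpha=-H\frac{dz}{z}+\beta$. The function $H|_Z$ is the \emph{exceptional Hamiltonian}, and its critical points are the zeros of the Reeb field. Put $Z_\pm=\{\pm H>0\}\subset Z$. A \emph{chamber} is the closure of a component of $M\setminus Z$.

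\begin{definition}
A $b$-contact form is \emph{incompressible} if, for every chamber $W$, each component of $Z_+\cap W$ and of $Z_-\cap W$ is $\pi_1$-injective in $W$.
\end{definition}

This condition is invariant under deformations. It holds if $\alpha$ is \emph{tight}, meaning that $\ker\alpha$ is tight on $M\setminus Z$ (Lemma~\ref{L:tight}). It also holds, with no assumption on the contact structure in the interior, if $Z$ is $\pi_1$-injective and no curve of $\{H=0\}$ bounds a disc in $Z$. Tight examples are plentiful: any convex surface in a closed tight contact manifold gives one, whose critical set consists of two parallel copies of the surface \cite{MO1}.

For a closed orientable surface with components of genera $g_j$, write $\chi_-=\sum_j\max(2g_j-2,0)$. Our first main result is the following.

\begin{theorem}\label{thm:A}
There is a $C^\infty$-open and dense subset of the incompressible $b$-contact forms on $(M,Z)$ whose elements have at least $\chi_-(Z)$ singular periodic orbits. In particular, if $Z$ has a component of genus at least two, the singular Weinstein conjecture holds for a generic tight $b$-contact form.
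\end{theorem}

The form in Example~\ref{ex:torus} is incompressible, so the hypothesis on the genus cannot be dropped.

Call $\alpha$ \emph{simple} if $H|_Z$ is Morse and no component of a level set contains two critical points. Following \cite{MOP}, call $\alpha$ \emph{asymptotically symmetric} if it is invariant under $z\partial_z$ in some tubular neighbourhood of $Z$. Our second main result needs no perturbation, and no assumption on the dynamics away from $Z$.

\begin{theorem}\label{thm:B}
Every simple, incompressible, asymptotically symmetric $b$-contact form has at least $\chi_-(Z)$ singular periodic orbits.
\end{theorem}

In low genus the same method produces honest periodic orbits. Unlike the existence result of \cite{MO2} for overtwisted forms, it needs no symmetry near $Z$.

\begin{theorem}\label{thm:C}
Suppose that $Z$ consists of spheres and tori and that $M$ is not a graph manifold. Then every incompressible $b$-contact form on $(M,Z)$ has a periodic orbit in $M\setminus Z$.
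\end{theorem}

Here connected sums of graph manifolds count as graph manifolds. Theorems~\ref{thm:A} and~\ref{thm:C} together give:

\begin{corollary}
If $M$ is not a graph manifold, for instance if it is hyperbolic, then for every critical surface the weak form of the singular Weinstein conjecture holds on an open and dense set of tight $b$-contact forms.
\end{corollary}

The mechanism is easiest to see when the Reeb flow on a chamber is a product flow over a surface. The separatrices of a saddle of $H$ form a figure eight, and the stable and unstable manifolds trace approximate figure eights on the surface. In a disc or an annulus these can be pulled apart. In a pair of pants they cannot.

In general the flow is far from a product, and we argue as follows. Near each of the relevant saddles we place a thin pair of pants transverse to the flow. We cut along these surfaces and attach channels that lead the outgoing orbits back to the incoming ones. A closed orbit through a channel then contains an approximate connection between two saddles. The Euler characteristic of a pair of pants is odd, and a symmetry of sutured Floer homology converts this parity into the existence of such a closed orbit. The orbit comes with an action bound that does not depend on how the ends are truncated. This lets us avoid any analysis of the trapped orbits, in the interior or at infinity.

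The idea of finding Reeb chords as closed orbits of a modified manifold comes from the proof of the chord conjecture by Hutchings and Taubes \cite{HT}. Our gluing is locally a contact branched cover in the sense of Gonzalo \cite{Go}, and it is close to Avdek's Liouville connected sum \cite{Av}. The main external input is the isomorphism of Colin, Ghiggini and Honda \cite{CGH2}, who used it to find closed orbits on sutured manifolds that are not products.

\subsection*{Organization of the article}
Section~\ref{S:prelim} describes $b$-contact forms near $Z$ and states the results from Floer theory that we use. Section~\ref{S:connect} proves a connecting theorem, which is the core of the article. Theorems~\ref{thm:A}, \ref{thm:B} and~\ref{thm:C} are proved in Sections~\ref{S:generic}, \ref{S:sym} and~\ref{S:periodic}. Section~\ref{S:end} discusses Beltrami fields and open problems.

\section{Preliminaries}\label{S:prelim}

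\subsection{$b$-contact forms near the critical surface}
A $b$-contact form is a section $\alpha$ of ${}^bT^*M$, the bundle spanned near $Z$ by $dz/z$ and $T^*Z$, such that $\alpha\wedge d\alpha$ vanishes nowhere. Its Reeb field $R$ is a smooth vector field on $M$ tangent to $Z$. The restriction $R_Z$ is the Hamiltonian field of $H$ for an area form on $Z$ \cite{MO1}.

Fix a chamber $W$, oriented by $\alpha\wedge d\alpha$. Write $W^\circ$ for its interior, $S=\partial W$, $S_\pm=S\cap Z_\pm$ and $\Gamma=S\cap\{H=0\}$. In the coordinate $s=-\log|z|$, the end of $W^\circ$ is a half-cylinder over $S$, on which
\[
\alpha=\alpha_0+z\eta,\qquad \alpha_0=H\,ds+\beta .
\]
Here $H\in C^\infty(S)$, $\beta\in\Omega^1(S)$, and $\eta$ is a smooth $b$-form. The form $\alpha_0$ is an $s$-invariant contact form, so $S$ is a convex surface with dividing set $\Gamma$. In particular, $0$ is a regular value of $H$, the form $\beta$ is nowhere zero on $T\Gamma$, and $\Gamma$ meets every component of $S$. Since the Euler class of $\ker\alpha$ vanishes on $\partial W$, we have $\chi(S_+)=\chi(S_-)$.

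Gray's vector field for the path $\alpha_0+\tau z\eta$ is $z$ times a vector field tangent to $S$. Using its flow to change the collar, we may assume that $\alpha=h\alpha_0$, where $h$ is smooth up to $S$ and $h|_S=1$. In the asymptotically symmetric case $h\equiv1$ near $S$. The Reeb field of $\alpha_0$ has the form $R_Z+g\,\partial_s$ with $g\in C^\infty(S)$. Therefore
\begin{equation}\label{eq:end}
R(H)=O(e^{-s}),\qquad R(s)=g+O(e^{-s}).
\end{equation}
At a critical point $p$ of $H$ we have $g(p)=1/H(p)$. So a nondegenerate saddle in $S_+$ is a hyperbolic zero of $R$, with a two-dimensional stable manifold transverse to $Z$. A saddle in $S_-$ has a two-dimensional unstable manifold.

Suppose that $\alpha$ is incompressible. Then $\Gamma$ is connected on each sphere. On the other components of $S$ no curve of $\Gamma$ bounds a disc, because the component of $S\setminus\Gamma$ next to an innermost such disc would not be $\pi_1$-injective.

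\begin{lemma}[cf.\ \cite{HKM}]\label{L:tight}
A tight $b$-contact form is incompressible.
\end{lemma}

\begin{proof}
Work with a copy of $S$ far out in the end. If $S_+$, say, is not $\pi_1$-injective, the loop theorem gives a disc $D$ whose boundary is essential in $S_+$. If $\partial D$ cuts off a subsurface disjoint from $\Gamma$, that subsurface has positive genus, and we fold $S$ along a nonseparating curve in it to create dividing curves there. Now $\partial D$ can be made Legendrian and disjoint from the dividing set. Its Thurston--Bennequin invariant is then zero, so the contact structure is overtwisted.
\end{proof}

\subsection{Sutured Floer homology}
All Floer groups have coefficients in $\Z/2$. A \emph{balanced sutured manifold} $(N,\gamma)$ is a compact oriented $3$-manifold without closed components, together with a multicurve $\gamma$ that meets every boundary component and divides $\partial N$ into surfaces $R_+$ and $R_-$ of equal Euler characteristic. We write $-\gamma$ when $R_+$ and $R_-$ are exchanged. A $\mathrm{Spin}^c$ structure is represented by a nowhere zero vector field $v$ with a fixed boundary value $v_0$, which points outwards on $R_+$, inwards on $R_-$, and from $R_-$ to $R_+$ along $\gamma$. The difference of two $\mathrm{Spin}^c$ structures lies in $H_1(N)$.

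Juh\'asz's group $\SFH(N,\gamma)$ \cite{J1} splits along $\mathrm{Spin}^c$ structures. Its \emph{support} is the set of those with a nonzero summand. We say that $\SFH(N,\gamma)$ \emph{detects} a properly embedded oriented surface $\Sigma$ if
\[
(\s_1-\s_2)\cdot\Sigma\neq0\quad\text{for some $\s_1,\s_2$ in the support.}
\]
This property is unchanged if the orientations of $N$ and $\gamma$ are reversed. We use the following facts.

\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{S1} A taut balanced sutured manifold has nonzero $\SFH$ \cite[Theorem 1.4]{J2}. Up to factors $(\Z/2)^2$, the $\SFH$ of a connected sum is the tensor product of the groups of the summands, compatibly with $\mathrm{Spin}^c$ structures; a closed summand contributes its nonzero group $\widehat{HF}$ \cite[Proposition 9.15]{J1}. Hence $\SFH(N,\gamma)\ne0$ if every boundary component is a sphere with one suture, or a torus whose sutures are not null-homotopic in $N$.

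\item\label{S2} $\SFH(N,\gamma,[v])\cong\SFH(N,-\gamma,[-v])$. This follows by reversing the Heegaard surface and exchanging the two sets of attaching curves; see \cite{FJR}.

\item\label{S3} Consider a properly embedded annulus with one boundary curve in $R_+$ and the other in $R_-$, at least one of which is nonzero in $H_1(R_\pm)$. Cut along it and add a suture on each of its two copies, obtaining $(N_1,\gamma_1)$ and a gluing map $\iota:N_1\to N$. Then there is a map $f$ from the support of $\SFH(N_1,\gamma_1)$ to that of $\SFH(N,\gamma)$ with $f(\s_1)-f(\s_2)=\iota_*(\s_1-\s_2)$. This is \cite[Theorem 1.3]{J2} together with \cite[Proposition 5.4]{J3}. The hypothesis allows us to orient the annulus so that both curves are boundary-coherent, and the strongly balanced condition of \cite{J3} is arranged by adding product $1$-handles.

\item\label{S4} If $N$ is irreducible with toroidal boundary, then $\SFH(N,\gamma)$ detects every surface whose homology class has positive Thurston norm \cite[Section 7]{FJR}. The same holds for $\widehat{HF}$ of a closed manifold \cite{OS,Ni}. We use this only for Theorem~\ref{thm:C}.
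\end{enumerate}

\subsection{Sutured embedded contact homology}
A \emph{sutured contact manifold} \cite{CGHH} is a sutured manifold whose sutures have been thickened to annuli, with a contact form $\lambda$ as follows. The Reeb field exits transversely through $R_+$ and enters transversely through $R_-$. On a collar of the annuli, with outward coordinate $\tau$, the form equals $dt+e^\tau\beta_\gamma$, where $\beta_\gamma$ is a volume form on $\gamma$. The \emph{completion} $N^*$ is obtained by prolonging $R_\pm$ along the Reeb flow and letting $\tau$ run to infinity. It is exhausted by larger sutured contact manifolds with the same completion, which we call \emph{truncations}.

If $\lambda$ is nondegenerate, the group $\ECH(N,\gamma,\lambda,A)$ is the homology of a complex generated by finite collections of closed Reeb orbits with total class $A\in H_1(N)$. The differential is defined on the completion, so all truncations have the same complex. We write $\ECH^L$ for the homology of the subcomplex of total action less than $L$.

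\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item\label{E1} \cite{CGH2} For each $a\in H_1(N,\partial N)$, summing over the classes $A\in H_1(N)$ that map to $a$, we have
\[
\bigoplus_A\ECH(N,\gamma,\lambda,A)\cong\bigoplus_A\SFH(-N,-\gamma,\s_{\ker\lambda}+A).
\]
Thus, if $\SFH(N,\gamma)$ detects a closed surface $\Sigma$, there is a class $A$ with $A\cdot\Sigma\ne0$ and $\ECH(N,\gamma,\lambda,A)\neq0$.

\item\label{E2} \cite[Section 3]{KS}, \cite[Section 10]{CGH1} For every $L$ there is a closed nondegenerate contact manifold $(Y,\lambda_Y)$ containing $(N,\lambda)$ such that, for suitable almost complex structures, the inclusion identifies the two ECH complexes below action $L$.

\item\label{E3} \cite[Theorem 1.9 and Section 5]{HT} Let $\lambda_Y$ and $f\lambda_Y$ be nondegenerate contact forms on a closed manifold $Y$, where $c<f<1$ for a constant $c>0$. Then the natural map $\ECH^L(Y,\lambda_Y,A)\to\ECH^{L/c}(Y,\lambda_Y,A)$ factors through $\ECH^L(Y,f\lambda_Y,A)$.
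\end{enumerate}

\section{A connecting theorem}\label{S:connect}

\subsection{Closed orbits on open contact manifolds}
A $b$-contact form is not of sutured type at infinity, but it is dominated by a form that is.

\begin{lemma}\label{L:cone}
Let $\lambda_0$ be a contact form for $\ker\alpha$ on $W^\circ$ that equals $e^s\alpha_0$ for $s\ge s_0$. Then $(W^\circ,\lambda_0)$ is the completion of a sutured contact manifold that contains $\{s\le s_0\}$ and is diffeomorphic to $(W,\Gamma)$, with $R_\pm$ corresponding to $S_\pm$.
\end{lemma}

\begin{proof}
Let $R_0$ be the Reeb field of $\lambda_0$, and put $t=\lambda_0(\partial_s)=e^sH$ on $\{s\ge s_0\}$. Since $L_{\partial_s}\lambda_0=\lambda_0$, Cartan's formula gives $R_0(t)=1$. The field $e^sR_0$ is $s$-invariant, so $R_0(e^s)$ is bounded.

Fix $C>e^{s_0}\max|H|$. The surfaces $\{t=\pm C\}$ are graphs over $S_\pm$, and the flow identifies $\{\pm t\geq C\}$ with half-cylinders over them. On $\{t=0\}=\Gamma\times[s_0,\infty)$ the form is $e^s\beta|_\Gamma$. For large $s_1$, flow $\Gamma\times(s_1,\infty)$ for all times in $[-C,C]$. Because $R_0(e^s)$ is bounded, the resulting region lies in $\{s>s_0\}$ and contains every point with $|t|\le C$ and $s$ large. In flow coordinates, $\lambda_0=dt+e^s\beta|_\Gamma$ there. Removing this region and $\{|t|>C\}$ leaves the required compact manifold.
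\end{proof}

\begin{proposition}\label{P:closed}
Let $(N^*,\lambda_0)$ be the completion of a sutured contact manifold $(N,\gamma)$, and suppose that $\SFH(N,\gamma)$ detects a closed surface $\Sigma$. There is $L>0$ with the following property. If $0<f\le C$ and the Reeb flow of $f\lambda_0$ is complete, then it has a closed orbit of action at most $CL$ whose intersection number with $\Sigma$ is nonzero.
\end{proposition}

\begin{proof}
After a small compactly supported conformal change, we may assume that $\lambda_0$ is nondegenerate. By \ref{E1} there is a nonzero element $x\in\ECH(N,\gamma,\lambda_0,A)$ with $A\cdot\Sigma\ne0$. Represent it by a cycle of action less than $L_0$. By scaling, it suffices to find an orbit of action at most $L_0$ when $f<1$.

Let $\mathcal K$ be the compact set swept out by $\Sigma$ in time $L_0$ under the Reeb flow of $f\lambda_0$. Choose a truncation $N_1$ containing $\mathcal K$ in its interior, and a constant $c>0$ with $c<f$ on $N_1$. Apply \ref{E2} to $(N_1,\lambda_0)$ with action bound $L_0/c$, and extend $f|_{N_1}$ to a function $Y\to(c,1)$. Since $x\ne0$, the map $\ECH^{L_0}(Y,\lambda_Y,A)\to\ECH^{L_0/c}(Y,\lambda_Y,A)$ is nonzero.

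Take nondegenerate forms $f_n\lambda_Y$ converging smoothly to $f\lambda_Y$. By \ref{E3}, each has a collection of closed orbits of class $A$ and action less than $L_0$. One of these orbits has nonzero intersection number with $\Sigma$. Passing to a limit gives such an orbit for $f\lambda_Y$, of action at most $L_0$. It meets $\Sigma$, so it stays in $\mathcal K$ and is an orbit of $f\lambda_0$.
\end{proof}

\subsection{Essential saddles and gates}
For the rest of this section, $\alpha$ is simple and incompressible. Let $p\in S$ be a saddle of $H$. Its level component $K_p$ is a figure eight. For small $r$, the component $P_p^r$ of $\{|H-H(p)|\le r\}$ containing $K_p$ is a pair of pants. We call $p$ \emph{essential} if no boundary curve of $P_p^r$ bounds a disc in $S$.

\begin{lemma}\label{L:pants}
The complement in $S$ of the pants around the essential saddles consists of annuli, spheres and tori. Each of $S_+$ and $S_-$ contains exactly $k=\frac12\chi_-(S)$ essential saddles.
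\end{lemma}

\begin{proof}
Cutting along the boundaries of neighbourhoods of the critical level components divides $S$ into discs, annuli and pants. Let $B$ be a component of the complement in question that is not a sphere. Its boundary curves are essential, so $\chi(B)\le0$. Among the discs bounded by cutting curves in $B$, take the maximal ones and attach each to the adjacent piece. A pair of pants in $B$ that is not inside one of these discs receives at least one disc, because its saddle is not essential. Hence $\chi(B)\ge0$, and $B$ is an annulus or a torus.

It follows that there are $\chi_-(S)$ essential saddles. The curves of $\Gamma$ avoid the pants and, except on spheres, are essential. So $\chi(S_\pm)$ is the number of spheres minus the number of essential saddles in $S_\pm$. Finally, $\chi(S_+)=\chi(S_-)$.
\end{proof}

\begin{lemma}\label{L:section}
Let $p\in S_+$ be a saddle. After adding to $s$ a function on $S$ supported near $K_p$, the following holds for small $\delta$ and then large $s_1$. The Reeb field is transverse to $P_p:=P_p^\delta\times\{s_1\}$. Along every forward orbit from $P_p$, the function $s$ increases to infinity and $H$ varies by at most $\delta/4$. Every orbit in $W^\circ$ that converges to $p$ crosses $P_p$ exactly once, at a point where $|H-H(p)|\le\delta/4$.
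\end{lemma}

\begin{proof}
Let $\varphi_t$ be the flow of $R_Z$. An orbit in $K_p$ spends a uniformly bounded time outside any given neighbourhood of $p$, and $g(p)>0$. So $g_T=\frac1T\int_0^Tg\circ\varphi_t\,dt$ is positive on $K_p$ for large $T$. We have $g_T=g+R_Z(\psi)$, where $\psi=\frac1T\int_0^T(T-t)\,g\circ\varphi_t\,dt$. Replacing $s$ by $s+\psi$ near $K_p$, we may therefore assume that $g>0$ on $P_p^{2\delta}$.

By \eqref{eq:end}, on $P^{2\delta}_p\times[s_1,\infty)$ the derivative $R(s)$ is bounded below by a positive constant, and $|dH/ds|\le Ce^{-s}$ along orbits. Choose $s_1$ with $Ce^{-s_1}\le\delta/4$. The claims follow by integrating this inequality, forwards from $P_p$ or backwards from a point close to $p$.
\end{proof}

The forward flow of $P_p$ is thus an embedded copy of $P_p\times[0,\infty)$, on which
\[
\alpha=dt+\beta_p,\qquad \beta_p=\alpha|_{P_p},
\]
and $d\beta_p$ is an area form. A saddle $q\in S_-$ similarly has a section $P_q$, whose backward flow is $P_q\times(-\infty,0]$. The regions belonging to different saddles are disjoint.

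\begin{definition}
A \emph{box} at a saddle $q$ is the set $\B_q=P_q\times[0,T]$ if $q\in S_+$, or $\B_q=P_q\times[-T,0]$ if $q\in S_-$, for some $T>0$. A \emph{subpants} of $P_q$ is a compact subsurface of its interior that is a deformation retract of $P_q$. A \emph{gate} is a surface $F_q$ in the interior of $\B_q$ that is the graph of a function over a subpants, and whose boundary is transverse to $\ker\alpha$.
\end{definition}

\begin{theorem}[Connecting theorem]\label{thm:connect}
Fix a box and a gate $F_q$ at every essential saddle $q\in S$, and let $p\in S_+$ be an essential saddle. There is $L>0$ with the following property. Let $\Phi$ be a contactomorphism supported in the interior of the boxes, with $\Phi^*\alpha\le C\alpha$ for some $C\geq1$, and suppose that each link $\Phi(\partial F_q)$ bounds a gate $F_q'$. Then there is a Reeb trajectory of $\alpha$, of duration at most $CL$, that starts on a gate $F'_q$ with $q\in S_-$ and ends on $F_p'$.
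\end{theorem}

Theorem~\ref{thm:A} uses only the case $\Phi=\mathrm{id}$. The uniformity in $\Phi$ is needed for Theorem~\ref{thm:B}.

\subsection{Proof of the connecting theorem}

\subsubsection*{Step 1: the auxiliary manifold}
By Lemma~\ref{L:pants} we can match each essential saddle $q\in S_+$ with an essential saddle $q'\in S_-$.

Extend $(P_q,\beta_q)$ to a Liouville domain by attaching three annuli. This is possible because near a boundary circle $\beta_q=A\,d\theta+d\tau$, with $A$ increasing outwards; we let $A$ grow until it is positive and cut off $\tau$. Do the same for $P_{q'}$. The Liouville forms on a compact oriented surface form a convex set, so the two completions are exact symplectomorphic \cite[Proposition 11.8]{CE}. Denote this completed pair of pants by $(\widehat P,\widehat\beta)$. Both $\B_q$ and $\B_{q'}$ then embed in the \emph{channel}
\[
V_q=(\widehat P\times\R,\ dt+\widehat\beta),
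\]
preserving the contact forms. After a translation in $t$, the box $\B_{q'}$ lies entirely above $\B_q$.

Each box now appears twice, once in $W^\circ$ and once in a channel. Slit both copies along the gate and reglue crosswise, joining the lower face of each slit to the upper face of the other. Here ``upper'' refers to the direction of the Reeb flow. Doing this at all the essential saddles gives a manifold $N^*$. In other words, we replace the two copies of $\B_q$ by the double cover $\pi:\widehat\B_q\to\B_q$ branched along $\partial F_q$.

The pulled back contact structure extends over the branch locus. Indeed, near a component of the transverse link $\partial F_q$, the contact structure is $\ker(d\theta+r^2d\varphi)$, in coordinates adapted to the framing given by $F_q$. Choose polar coordinates $(\rho,\varphi')$ upstairs with $\rho^2=2r^2$ and $\varphi=2\varphi'$. The pullback is then $\ker(d\theta+\rho^2d\varphi')$. The pullback of any contact form is a positive continuous multiple of this smooth form, and it is smooth off the branch locus.

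Let $\lambda_0$ be a contact form for this structure on $N^*$. We take it equal to $e^s\alpha_0$ far out in the end of $W^\circ$, and to $dt+\widehat\beta$ outside a compact subset of each channel. By Lemma~\ref{L:cone}, $(N^*,\lambda_0)$ is the completion of a sutured contact manifold $(N,\gamma)$. Topologically, $(N,\gamma)$ is obtained by the same crosswise gluing from $(W,\Gamma)$ and $k$ product sutured manifolds $\overline P\times[-1,1]$, where $\overline P$ is a compact pair of pants. Let
\[
\Sigma=\pi^{-1}(F_p).
\]
This is a closed surface, the double of $F_p$.

\subsubsection*{Step 2: $\SFH(N,\gamma)$ detects $\Sigma$}
Up to isotopy, the gate $F_q\subset W$ is the pair of pants $P^\delta_q\subset S$ pushed into the interior. The two gates in a channel are horizontal subpants at heights $-\frac12$ and $\frac12$.

If $q\in S_+$, the product region between $F_q$ and $S_+$ is glued to the product region between the gate and the bottom of its channel. If $q\in S_-$, the region between $S_-$ and $F_q$ is glued to the region between the gate and the top of its channel. Shrink these regions slightly in the horizontal directions, so that they avoid the branch locus. We obtain $2k$ disjoint submanifolds $Q_q\subset N$, each a product of a pair of pants with an interval, running from $R_-$ to $R_+$.

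Cut $N$ along the vertical annuli of the $Q_q$, one at a time. Each annulus has one boundary curve in the top or bottom of a channel. At every stage that curve is boundary-parallel in a component of $R_\pm$ that is a pair of pants, so \ref{S3} applies. The result is the union of the product sutured manifolds $Q_q$, whose $\SFH$ is $\Z/2$, and a connected sutured manifold $(N',\gamma')$. By \ref{S3}, it suffices to show that $\SFH(N',\gamma')$ detects
\[
\Sigma'=\Sigma\cap N',
\]
which is a pair of pants.

The manifold $N'$ is obtained from $W$ by attaching each channel along the two pants $P_q^\delta,P_{q'}^\delta\subset\partial W$. Its boundary consists of the spheres and tori of $S$, together with surfaces assembled from three kinds of annuli: those of Lemma~\ref{L:pants}, those left over on the channels, and the cutting annuli. These new surfaces are therefore tori. Their sutures are parallel to boundary curves of the pants $P_q^\delta$, and so are the curves $\partial\Sigma'$.

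By incompressibility, the gluing surfaces are $\pi_1$-injective in $W$. They are also $\pi_1$-injective in the channels, so $\pi_1W$ injects into $\pi_1N'$. Every suture on a torus of $\partial N'$ is homotopic to an essential loop of $S_+$ or $S_-$, and hence is not null-homotopic in $N'$. Every sphere has one suture. By \ref{S1},
\[
\SFH(N',\gamma')\neq0 .
\]

On a collar of each boundary torus choose a circle action whose orbits include the sutures and the curves $\partial\Sigma'$, and let $\partial_\theta$ be its generator. We may take $v_0$ invariant and orthogonal to $\partial_\theta$. For $\s=[v]$, let $e(\s)$ be the Euler number of the oriented plane bundle $v^\perp$ over $\Sigma'$, relative to the section $\partial_\theta$ on the boundary. Then
\[
e(\s_1)-e(\s_2)=2\,(\s_1-\s_2)\cdot\Sigma' .
\]
Along $\partial\Sigma'$ we can rotate $v_0$ to the normal of $\Sigma'$ while keeping it orthogonal to $\partial_\theta$. For the normal field, the relative Euler number is $\chi(\Sigma')=-1$. Changing a vector field in the interior changes this number by an even integer. Hence $e(\s)$ is \emph{odd} for every $\s$.

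Now slide each boundary torus along itself by one suture, commuting with the circle action, and turn each boundary sphere upside down. This gives a diffeomorphism $\sigma:(N',-\gamma')\to(N',\gamma')$ supported in a collar. It is isotopic to the identity through maps that preserve $\partial_\theta$ on the boundary tori, so it preserves relative Euler numbers. By \ref{S2}, if $\s=[v]$ is in the support, then so is $\overline\s=[\sigma_*(-v)]$, and $e(\overline\s)=-e(\s)$. Since $e(\s)$ is odd, $(\s-\overline\s)\cdot\Sigma'=e(\s)\ne0$. This completes Step 2.

\subsubsection*{Step 3: from a closed orbit to a connection}
Let $\Phi$ and $F_q'$ be as in the statement. We let $\Phi$ act also on the copies of the boxes in the channels. Put $G_q=\Phi^{-1}(F_q')$, so that $\partial G_q=\partial F_q$.

Since $H_2(\B_q;\Z/2)=0$, the surfaces $F_q$ and $G_q$ define the same branched cover. Consequently the complement of $\bigcup_q\pi^{-1}(G_q)$ in $N^*$ is the disjoint union of $W^\circ$ and the channels, with the surfaces $G_q$ removed from each. Moreover, $\pi^{-1}(G_p)$ is homologous to $\Sigma$, because both separate the two boundary components of $\widehat\B_p$.

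Pull back the given forms on $W^\circ$ and on the channels by $\Phi$, and lift them to $N^*$. The result is a positive continuous multiple of $\lambda_0$, smooth off the branch locus. Because $\alpha=h\alpha_0$ with $h$ bounded, this multiple is at most $C_0C$, where $C_0$ does not depend on $\Phi$.

Choose small closed neighbourhoods $\U_q\subset\B_q$ of $G_q$. Smooth the multiple inside the sets $\pi^{-1}(\U_q)$, keeping it below $2C_0C$. The Reeb flow of the resulting form is complete, since outside a compact set it agrees with complete flows. By Step 2 and Proposition~\ref{P:closed}, it has a closed orbit with nonzero intersection number with $\Sigma$, of action at most $CL$. The constant $L$ depends neither on $\Phi$ nor on the $\U_q$.

This orbit meets $\pi^{-1}(G_p)$. It also meets $\pi^{-1}(G_{p'})$, since these two surfaces together separate the channel $V_p$ from the rest of $N^*$. So it contains a segment from some $\pi^{-1}(\U_q)$, with $q\neq p$, to $\pi^{-1}(\U_p)$, whose interior avoids all the sets $\pi^{-1}(\U_r)$. Applying $\Phi$, we obtain a Reeb trajectory of the original form, either in $V_p$ or in $W^\circ$, from $\Phi(\U_q)$ to $\Phi(\U_p)$.

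This trajectory cannot lie in $V_p$, where the only other box is above $\B_p$. So it lies in $W^\circ$. We cannot have $q\in S_+$, because forward orbits from such a box never meet another box. Hence $q\in S_-$. Finally, let the $\U_q$ shrink to $G_q$ and pass to a convergent subsequence of trajectories. \qed

\section{Generic existence of singular periodic orbits}\label{S:generic}

We now prove Theorem~\ref{thm:A} in a more precise form. A singular periodic orbit between two saddles is \emph{transverse} if their two-dimensional invariant manifolds meet transversely along it.

\begin{theorem}[First main theorem]\label{thm:first}
Let $\alpha$ be simple and incompressible, let $W$ be a chamber, and let $p\in S_+$ be an essential saddle. There are $b$-contact forms arbitrarily $C^\infty$-close to $\alpha$, and equal to $\alpha$ outside a compact subset of $W^\circ$, that have a transverse singular periodic orbit in $W$ ending at $p$.
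\end{theorem}

For a saddle $q$, let $X_q\subset P_q$ be the intersection of $P_q$ with the stable manifold of $q$ if $q\in S_+$, and with the unstable manifold if $q\in S_-$. It is an immersed curve, and by Lemma~\ref{L:section} its closure lies in the interior of $P_q$. In general it is not a figure eight, because the separatrix loops can split away from $Z$. The next lemma, an argument of Wa\.zewski type, shows that it still carries the topology of $P_q$.

\begin{lemma}\label{L:spine}
Every neighbourhood of $\overline{X_q}$ in $P_q$ contains a subpants.
\end{lemma}

\begin{proof}
Assume $q\in S_+$; the other case follows by reversing time. The part of the stable manifold of $q$ that lies in $W^\circ$ is an immersed open half-plane. Each of its orbits crosses $P_q$ exactly once, so $X_q$ is connected.

We claim that every path joining two different boundary circles of $P_q$ meets $X_q$. Choose disjoint arcs $\sigma_1,\sigma_2\subset P_q^{2\delta}$ transverse to $R_Z$, each running from boundary to boundary across one loop of $K_q$. Every orbit of $R_Z$ in $P_q^{2\delta}$, other than $q$, crosses one of them. We may take $s_1$ so large that $R$ is transverse to the walls $\sigma_i\times[s_1,\infty)$.

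If the forward orbit of $x\in P_q$ crosses these walls only finitely often, its $\omega$-limit set is an invariant subset of $P_q^{2\delta}$ that misses $\sigma_1\cup\sigma_2$. That set is then $\{q\}$, so $x\in X_q$. Every point of $P_q\setminus X_q$ therefore has an infinite itinerary in $\{1,2\}^{\mathbb N}$, recording the walls that its orbit crosses.

Let $x\notin X_q$, and fix a time $t_0>0$ at which its orbit is not on a wall. By transversality, the itinerary after time $t_0$ is a continuous function near $x$ on $P_q\setminus X_q$. Its values lie in a totally disconnected space. So along a path in $P_q\setminus X_q$ the itinerary is constant, up to adding or deleting finitely many initial symbols. By Lemma~\ref{L:section}, an orbit starting on $\partial P_q$ stays over one component of $P_q^{2\delta}\setminus K_q$. The itineraries on the three boundary circles are thus $111\ldots$, $222\ldots$ and $1212\ldots$, up to a shift. No two of these have a common tail, which proves the claim.

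Inside the given neighbourhood choose a compact connected subsurface $E\supset X_q$ disjoint from $\partial P_q$. Since $P_q$ is planar and $E$ is connected, each component of $P_q\setminus E$ meets $E$ along one circle. By the claim it contains at most one boundary circle of $P_q$, so it is a disc or a boundary collar. Hence $E$ is a subpants with some discs removed, and it contains a subpants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Consider perturbations in a box at $q$ of the form
\[
\alpha'=\big(1+\mu(t)\kappa(x)\big)\,dt+\beta_q .
\]
Here $\kappa$ has compact support in the interior of $P_q$, and $\mu$ is a fixed bump function of integral one. For small $\kappa$ this form is contact. Its Reeb field is proportional to $\partial_t+\mu Y_\kappa$, where $\iota_{Y_\kappa}d\beta_q=d\kappa$. So the map from the bottom of the box to its top becomes the time-one map of $Y_\kappa$.

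Fix a neighbourhood of $\alpha$. Since $\overline{X_q}$ is a compact subset of the interior of $P_q$, there is $\varepsilon>0$ with the following property. For each point within distance $\varepsilon$ of $X_q$, one such perturbation in the given neighbourhood steers the orbit through that point into the invariant manifold of $q$.

By Lemma~\ref{L:spine}, for every essential saddle $q$ there is a subpants within distance $\varepsilon$ of $X_q$. After moving its boundary slightly, $\beta_q$ has nonzero integral over each boundary circle. There is then a function $\tau$ such that $\beta_q+d\tau$ is nowhere zero along these circles. The graph of $\tau$ plus a suitable constant is a gate in a tall enough box.

Theorem~\ref{thm:connect}, with $\Phi=\mathrm{id}$, gives an orbit that crosses some $P_q$, with $q\in S_-$, within $\varepsilon$ of $X_q$, and later crosses $P_p$ within $\varepsilon$ of $X_p$. The segment between these two crossings avoids the interiors of the boxes at $q$ and $p$. Perturbing in these two boxes, we make the orbit converge to $q$ in the past and to $p$ in the future. A further small perturbation, with $Y_\kappa$ a rotation about the crossing point, makes the connection transverse.
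\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Simple forms are open and dense, because adding a small term $u\,dz/z$ near $Z$ changes $H$ by $-u$. Transverse connections between hyperbolic zeros persist under small perturbations. So, starting from a simple incompressible form, we can apply Theorem~\ref{thm:first} successively to every essential saddle in $S_+$, in every chamber, without destroying the connections already made. By Lemma~\ref{L:pants}, a chamber $W$ then contains at least $\frac12\chi_-(\partial W)$ transverse singular periodic orbits. Each component of $Z$ bounds two chambers, so the total is at least $\chi_-(Z)$. Having this many transverse singular periodic orbits is an open condition.
\end{proof}

\section{Asymptotically symmetric forms}\label{S:sym}

By the same count, Theorem~\ref{thm:B} follows from the next statement.

\begin{theorem}[Second main theorem]
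Let $\alpha$ be simple, incompressible and asymptotically symmetric, and let $W$ be a chamber. Every essential saddle $p\in S_+$ is the forward limit of a singular periodic orbit in $W$.
\end{theorem}

\begin{proof}
Now $\alpha=\alpha_0$ near $S$, so the flow in the end projects to the flow of $R_Z$. Hence $X_q=K_q\times\{s_1\}$, which we identify with $K_q$. We will shrink the gates onto these figure eights while keeping the constant $C$ of Theorem~\ref{thm:connect} bounded.

Fix an essential saddle $q$ and one of the three annuli of $P_q\setminus K_q$. Let $A$ be the integral of $\beta_q$ over the level circles of $H$ in this annulus. By Stokes' theorem, $A$ is strictly monotone and has a finite limit $A_\infty$ at $K_q$. After decreasing $\delta$, we may assume that $A\neq0$ on the annulus.

Let $\theta\in\R/\Z$ be the conjugate angle, chosen to vanish on a transversal arc that extends smoothly across $K_q$. Then $\beta_q=A\,d\theta+d\tau$ for some function $\tau$. This function is bounded: it varies by $\int\beta_q$ along the arc, and by at most $\int|\beta_q|+|A|$ along a level circle, and the level circles have bounded length. Put $t'=t+\tau+\text{const}$. If the box is tall enough, we can choose the constant so that the box contains the region $\{|t'|\le1\}$ over the annulus. There
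\[
\alpha=dt'+A\,d\theta=A\Big(d\theta+\frac{dt'}{A}\Big).
\]

Write $d=|A-A_\infty|$, and fix $d_0$ less than half the maximum of $d$. The circles
\[
\ell_n=\{d=2^{-n}d_0,\ t'=0\},\qquad n\ge0,
\]
are transverse to $\ker\alpha$. For each $n$, the three circles obtained from the three annuli bound a gate $F^n_q$. The projections of these gates to $P_q$ shrink to $K_q$ as $n\to\infty$.

Give the rectangle $\{2^{-m-2}d_0<d<2^{-m+1}d_0,\ |t'|<1\}$ in the $(A,t')$-plane the area form $d(dt'/A)$. Choose a compactly supported Hamiltonian isotopy of it that carries the point representing $\ell_m$ to the point representing $\ell_{m+1}$. This isotopy lifts to a compactly supported isotopy preserving $d\theta+dt'/A$. Let $\Psi_m$ be the time-one map of the lift, and put $\Phi_n=\Psi_{n-1}\circ\dots\circ\Psi_0$. Then
\[
\Phi_n(\ell_0)=\ell_n,\qquad \Phi_n^*\alpha=\frac{A\circ\Phi_n}{A}\,\alpha .
\]

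We claim that this ratio is bounded independently of $n$. If $A_\infty\ne0$, this is clear, because $|A|$ is bounded above and below. Suppose that $A_\infty=0$, so that $d=|A|$. If a point is first moved by $\Psi_m$, then it starts with $d>2^{-m-2}d_0$ and ends with $d<2^{-m+1}d_0$. So the ratio is at most $8$.

Do this in all the annuli of all the essential saddles. Theorem~\ref{thm:connect}, applied to the gates $F_q^0$ and the maps $\Phi_n$, gives trajectories of bounded duration from a gate $F_q^n$, with $q\in S_-$, to $F_p^n$. A subsequence converges to a trajectory that starts over $K_q$ and ends over $K_p$. Its orbit converges to $q$ in the past and to $p$ in the future.
\end{proof}

\section{Periodic orbits away from the critical surface}\label{S:periodic}

A compact orientable $3$-manifold bounded by spheres and tori is a \emph{graph manifold} if, once the spheres are capped off, its prime and JSJ decompositions have only Seifert pieces. This class is closed under gluing along spheres and tori; see \cite{AFW} for background. Under the hypotheses of Theorem~\ref{thm:C}, some chamber is therefore not a graph manifold, and it suffices to prove the following.

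\begin{theorem}[Third main theorem]
Let $\alpha$ be incompressible, and let $W$ be a chamber bounded by spheres and tori that is not a graph manifold. Then $W^\circ$ contains a periodic Reeb orbit.
\end{theorem}

\begin{proof}
By geometrization, some prime summand $W_1$ of the capped-off chamber has a hyperbolic piece $J$. There is a finite cover $J'$ of $J$ containing a closed surface that is nonzero in $H_2(J',\partial J';\R)$. This is \cite{CLR} if $J$ has boundary, and \cite{Ag} if $J$ is closed. By transfer, every finite cover of $J'$ has the same property.

The profinite topology of $\pi_1W_1$ induces the full profinite topology on $\pi_1J$ \cite{WZ,AFW}. So $W_1$ has a finite cover $\widetilde W_1$ with a JSJ piece that covers $J'$. Let $\Sigma$ be a closed surface in this piece that is nonzero in its relative homology. Since the piece is hyperbolic, $\Sigma$ has positive Thurston norm there. The norm is additive along JSJ tori \cite[Proposition 3.5]{EN}, so $\Sigma$ has positive norm in $\widetilde W_1$.

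The projection $\pi_1W\to\pi_1W_1$ now defines a finite cover $\widetilde W$ of $W$ that has $\widetilde W_1$ as a summand. Its boundary spheres have one suture each, and the sutures on its boundary tori are not null-homotopic. By \ref{S1} and \ref{S4}, $\SFH(\widetilde W,\widetilde\Gamma)$ detects $\Sigma$.

The lift of $\alpha$ has a complete Reeb flow, and it is bounded by a constant multiple of a form $\lambda_0$ as in Lemma~\ref{L:cone}. Proposition~\ref{P:closed} gives a closed orbit in the interior of $\widetilde W$, which projects to a closed orbit in $W^\circ$.
\end{proof}

\section{Concluding remarks and open problems}\label{S:end}

The results apply to the $b$-Beltrami fields studied in \cite{MOP}. Let $X$ be a $b$-Beltrami field with constant factor $\lambda\neq0$ for an asymptotically exact $b$-metric, and suppose that it does not vanish as a section of ${}^bTM$. Assume that its dual form $\alpha$ is simple and incompressible. If $X$ is asymptotically symmetric, Theorem~\ref{thm:B} shows that it has at least $\chi_-(Z)$ singular periodic orbits.

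Without symmetry, Theorem~\ref{thm:first} gives the same conclusion after a small perturbation away from $Z$, and this perturbation stays among Beltrami fields. To see this, let $\alpha'$ be the perturbed form. Keep the old metric on $\ker\alpha'$, declare the new Reeb field orthogonal to $\ker\alpha'$, and fix the norm of $\alpha'$ by requiring $d\alpha'$ to be $|\lambda|\,|\alpha'|$ times the area form on $\ker\alpha'$. The new metric is close to the old one and agrees with it near $Z$, and $*d\alpha'=\lambda\alpha'$.

Two hypotheses in Theorem~\ref{thm:A} deserve comment. First, we do not prove Conjecture~\ref{conj} for \emph{every} tight form with a critical surface of higher genus. The curves $X_q$ need not be closed subsets of the sections, and without symmetry our argument produces orbits that pass arbitrarily close to them, not orbits through them. Second, incompressibility is what makes the group $\SFH(N',\gamma')$ nonzero. We have not determined what happens without it, for example when the contact structure is overtwisted near $Z$.

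Finally, the restricted three-body problem leads to $b^3$-contact forms with a noncompact critical set \cite{MO2}. There the error terms in \eqref{eq:end} decay only polynomially. It would be interesting to extend the connecting theorem to that setting, where it would force scattering orbits for purely topological reasons.

\begin{thebibliography}{99}

\bibitem{Ag} I. Agol, \emph{The virtual Haken conjecture}, with an appendix by I. Agol, D. Groves and J. Manning, Doc. Math. 18 (2013).

\bibitem{AFW} M. Aschenbrenner, S. Friedl, H. Wilton, \emph{3-manifold groups}, European Mathematical Society, 2015.

\bibitem{Av} R. Avdek, \emph{Liouville hypersurfaces and connect sum cobordisms}, J. Symplectic Geom. 19 (2021).

\bibitem{CMP} R. Cardona, E. Miranda, D. Peralta-Salas, \emph{Euler flows and singular geometric structures}, Philos. Trans. Roy. Soc. A 377 (2019).

\bibitem{CE} K. Cieliebak, Y. Eliashberg, \emph{From Stein to Weinstein and back}, American Mathematical Society, 2012.

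\bibitem{CGH1} V. Colin, P. Ghiggini, K. Honda, \emph{Embedded contact homology and open book decompositions}, arXiv:1008.2734.

\bibitem{CGH2} V. Colin, P. Ghiggini, K. Honda, \emph{Sutured Heegaard Floer and embedded contact homologies are isomorphic}, arXiv:2403.16492.

\bibitem{CGHH} V. Colin, P. Ghiggini, K. Honda, M. Hutchings, \emph{Sutures and contact homology I}, Geom. Topol. 15 (2011).

\bibitem{CLR} D. Cooper, D. Long, A. Reid, \emph{Essential closed surfaces in bounded 3-manifolds}, J. Amer. Math. Soc. 10 (1997).

\bibitem{EN} D. Eisenbud, W. Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Stud. 110, 1985.

\bibitem{FMOP1} J. Fontana-McNally, E. Miranda, C. Oms, D. Peralta-Salas, \emph{From $2N$ to infinitely many escape orbits}, Regul. Chaotic Dyn. 28 (2023).

\bibitem{FMOP2} J. Fontana-McNally, E. Miranda, C. Oms, D. Peralta-Salas, \emph{A counterexample to the singular Weinstein conjecture}, Adv. Math. 458 (2024).

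\bibitem{FJR} S. Friedl, A. Juh\'asz, J. Rasmussen, \emph{The decategorification of sutured Floer homology}, J. Topol. 4 (2011).

\bibitem{Go} J. Gonzalo, \emph{Branched covers and contact structures}, Proc. Amer. Math. Soc. 101 (1987).

\bibitem{HKM} K. Honda, W. Kazez, G. Mati\'c, \emph{Tight contact structures and taut foliations}, Geom. Topol. 4 (2000).

\bibitem{HT} M. Hutchings, C. H. Taubes, \emph{Proof of the Arnold chord conjecture in three dimensions, II}, Geom. Topol. 17 (2013).

\bibitem{J1} A. Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. 6 (2006).

\bibitem{J2} A. Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. 12 (2008).

\bibitem{J3} A. Juh\'asz, \emph{The sutured Floer homology polytope and taut depth-one foliations}, Geom. Topol. 14 (2010).

\bibitem{KS} \c{C}. Kutluhan, S. Sivek, \emph{Sutured ECH is a natural invariant}, with an appendix by C. H. Taubes, Mem. Amer. Math. Soc. 275 (2022).

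\bibitem{McG} R. McGehee, \emph{A stable manifold theorem for degenerate fixed points with applications to celestial mechanics}, J. Differential Equations 14 (1973).

\bibitem{MO1} E. Miranda, C. Oms, \emph{Contact structures with singularities: from local to global}, J. Geom. Phys. 192 (2023).

\bibitem{MO2} E. Miranda, C. Oms, \emph{The singular Weinstein conjecture}, Adv. Math. 389 (2021).

\bibitem{MOP} E. Miranda, C. Oms, D. Peralta-Salas, \emph{On the singular Weinstein conjecture and the existence of escape orbits for $b$-Beltrami fields}, Commun. Contemp. Math. 24 (2022).

\bibitem{Ni} Y. Ni, \emph{Homological actions on sutured Floer homology}, Math. Res. Lett. 21 (2014).

\bibitem{OS} P. Ozsv\'ath, Z. Szab\'o, \emph{Holomorphic disks and genus bounds}, Geom. Topol. 8 (2004).

\bibitem{Ta} C. H. Taubes, \emph{The Seiberg--Witten equations and the Weinstein conjecture}, Geom. Topol. 11 (2007).

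\bibitem{WZ} H. Wilton, P. Zalesskii, \emph{Profinite properties of graph manifolds}, Geom. Dedicata 147 (2010).

\end{thebibliography}

\end{document}
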